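\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\def\cN{\mathcal{N}}
\def\Tev{\mathsf{Tev}}
\def\ev{\mathsf{ev}}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Pic{\mathrm{Pic}}
\def\rk{\operatorname{rk}}

\title{Tevelev degrees and point configurations in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count maps from a general pointed curve to $\PP^r$ which send the markings to prescribed points. The points may coincide. If the distinct points are general, we find a closed formula for every $r$, genus and degree, with arbitrary multiplicities and ramification. For $r=1$, it specializes to the formulas of Cela, Pandharipande and Schmitt and of Cela and Lian. If $r\leq 2$ or $d\geq 3rg$, no generality of the points is needed: the count is transverse for every spanning configuration, depends only on its matroid, and is a signed count of words.
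\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Tevelev degrees}
We work over $\CC$. Let $V$ be a vector space of dimension $N=r+1\geq2$, and let
$$x=(x_1,\ldots,x_n)$$
be points which span $\PP^r=\PP(V)$. Repetitions are allowed. For a nonsingular pointed curve $(C,p_1,\ldots,p_n)$ of genus $g$, consider the maps of degree $d$
\begin{equation}\label{maps}
f:C\rightarrow \PP^r\,,\qquad f(p_i)=x_i\,.
\end{equation}
Their expected dimension is $Nd-r(n+g-1)$. It is zero exactly when
\begin{equation}\label{num}
d=rm\quad\text{and}\quad n=Nm+1-g
\end{equation}
for an integer $m$. We assume \eqref{num}. If the scheme of maps \eqref{maps} is finite and reduced for a general pointed curve, we say that $x$ is {\em transverse}. The number of maps is then the {\em Tevelev degree} $\Tev_g(x)$.

For $r=1$, $d=g+1$ and general $x$, Tevelev \cite{Tev} found the value $2^g$. Cela, Pandharipande and Schmitt \cite{CPS} solved the problem for $r=1$ in all degrees, with one of the points repeated any number of times. Cela and Lian \cite{CL} allowed several repeated points and ramification. For $k$ general points of $\PP^1$ with multiplicities $e_1,\ldots,e_k$, their results can be written as
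\begin{equation}\label{P1}
\Tev_g(x)=2^g+(k-2)\,\mathsf{B}(0)-\sum_{j=1}^k\mathsf{B}(e_j)\,,\qquad
\mathsf{B}(e)=\sum_{i>d-e}\binom{g}{i}\,.
\end{equation}
The main theorem of \cite{CPS} is the case of multiplicities $(e,1,\ldots,1)$.

For $r\geq 2$, the virtual count is $(r+1)^g$, see \cite{BP}. For distinct general points, the geometric count was found by Farkas and Lian \cite{FL} in large degree and by Lian \cite{L} in all degrees. Lian also treats distinct general points and lines in $\PP^2$.

Our first goal is to extend \eqref{P1}, with all its parameters, to every $r$. A repeated point is the simplest way for $x$ to be special. Our second goal is to allow arbitrary special positions.

\subsection{Results for general points}
On the Grassmannian $\Gr(N,N+m)$, let
$$\sigma=1+\sigma_1+\cdots+\sigma_m\,,\qquad \sigma_{<e}=1+\sigma_1+\cdots+\sigma_{e-1}$$
be sums of special Schubert classes, where $\sigma_a=0$ for $a>m$.

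\begin{theorem}\label{general}
Let $g\geq 0$ and $r\geq 1$. Let $x$ consist of $k\geq r+1$ general points of $\PP^r$, repeated $e_1,\ldots,e_k$ times. Then $x$ is transverse, and
\begin{equation}\label{schubert}
\Tev_g(x)=\sum_{\substack{J\subset\{1,\ldots,k\}\\ |J|\leq r}}(-1)^{|J|}
\int_{\Gr(N,N+m)}\sigma_1^g\;\sigma^{N-|J|}\prod_{j\in J}\sigma_{<e_j}\,.
\end{equation}
More generally, let $D_1,\ldots,D_k$ be effective divisors of degrees $e_1,\ldots,e_k$, supported with arbitrary multiplicities on disjoint sets of general points of $C$. The scheme of maps which send each subscheme $D_j$ to the $j^{th}$ point is finite and reduced of degree \eqref{schubert}.
\end{theorem}

We deduce \eqref{P1} from \eqref{schubert} in Section \ref{line}. If all $e_j$ equal $1$, Theorem \ref{general} gives the numbers of \cite[Theorem 1.1]{L}.

\subsection{Results for special points}
Let $x$ be any spanning configuration. A {\em flat} is a set of the form
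$$F=\{\,i\,|\,x_i\in\PP(V')\,\}$$
for a subspace $V'\subset V$. Its rank $\rk F$ is the dimension of the subspace of $V$ spanned by its points. A flat is {\em proper} if $1\leq \rk F\leq r$. The flats form the matroid of $x$.

Let $\Omega$ be the set of words of length $g$ in the letters $1,\ldots,N$ with no weakly increasing subsequence of length $m+1$. If $m\geq g$, then $\Omega$ contains all $N^g$ words. For a proper flat $F$, let $\Omega_F\subset\Omega$ consist of the words in which more than
$$m\cdot\rk F-|F|$$
of the letters lie in $\{1,\ldots,\rk F\}$.

\begin{theorem}\label{special}
Suppose $r\leq 2$ or $d\geq 3rg$. Then every spanning configuration $x$ is transverse, and
\begin{equation}\label{words}
\Tev_g(x)=\sum_{F_1\subsetneq\cdots\subsetneq F_l}(-1)^l\,
\big|\,\Omega_{F_1}\cap\cdots\cap\Omega_{F_l}\big|\,.
\end{equation}
The sum is over all chains of proper flats, and the empty chain contributes $|\Omega|$. If $d\geq 3rg$, the result holds for every nonsingular curve $C$ with general markings.
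\end{theorem}

In particular, $\Tev_g(x)$ depends only on the matroid of $x$. Formula \eqref{words} also holds, in all degrees, for the configurations of Theorem \ref{general}. Since $\Omega_F$ is empty unless
\begin{equation}\label{crowded}
|F|>m\cdot \rk F-g\,,
\end{equation}
we obtain the following extension of Theorems 1--3 of \cite{CPS}.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{general} or \ref{special}, suppose $m\geq g$.

\vspace{4pt}
\noindent$\bullet$ If no proper flat satisfies \eqref{crowded}, then $\Tev_g(x)=(r+1)^g$.

\vspace{4pt}
\noindent$\bullet$ If exactly one proper flat $F$ satisfies \eqref{crowded}, and $s=\rk F$, then
$$\Tev_g(x)=(r+1)^g-\sum_{i>ms-|F|}\binom{g}{i}s^i(r+1-s)^{g-i}\,.$$
\end{corollary}

For an example with $m<g$, let $(r,g,d,n)=(2,4,6,6)$. Take six distinct points of $\PP^2$ with $u$ collinear triples and no four points on a line. There are $66$ words in $\Omega$. Each point contributes $-6$, each triple $-11$, and each flag of a point in a triple $+3$. Hence
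$$\Tev_4(x)=30-2u\,.$$
The value $30$ for general points appears in \cite{L}. For the six vertices of a complete quadrilateral, the count is $22$.

\subsection{The remaining range}
We expect Theorem \ref{special} to hold for general curves with no condition on $r$ and $d$. For $r\geq 3$ and $d<3rg$, we prove it only for the configurations of Theorem \ref{general}.

Transversality for special configurations is a property of point conditions. It fails for lines, even in genus $0$. Let $d=d_1+d_2$ with $0<d_1<d_2$. On a quadric $\PP^1\times\PP^1\subset\PP^3$, fix $2d_1+1$ general lines of one ruling and $2d_2+1$ of the other. For general markings of $\PP^1$, there is a nondegenerate map of bidegree $(d_1,d_2)$ sending the markings to these lines. The expected dimension in $\PP^3$ is $4d+3-2(2d+2)=-1$.

\subsection{Methods and earlier work}
In Sections \ref{inter} and \ref{count}, we compute an intersection number on the variety of linear series. The link between Tevelev degrees and torus orbit closures in Grassmannians is due to Lian \cite{L}, who used the generic orbit. The classes of these closures and of the associated matrix varieties are studied in \cite{BF,FS,HSVV,Kl,LPST}. Our calculation follows the valuative approach of \cite{DF,FS,HSVV}. Words were brought into the subject, through the RSK correspondence, in \cite{GRB,LS}.

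The main work is to show that the intersection number counts maps. In Section \ref{secgen}, we treat general points by colliding markings. In Section \ref{seclarge}, we treat special points in large degree: moving the markings shows that an obstruction can involve at most $2g$ of them. In Section \ref{secplane}, we treat the plane by the normal sheaf method of Arbarello and Cornalba \cite{AC}.

\section{The intersection number}\label{inter}

\subsection{Linear series}
Let $C$ be general, or let $d\geq 2g-1$. The variety $G=G^r_d(C)$ of linear series $W\subset H^0(C,L)$ is then nonsingular of dimension
$$\rho=g-N(g-d+r)=rn-N^2+1\,,$$
and is empty if $\rho<0$, see \cite{ACGH}. Fix a Poincar\'e bundle $\mathcal{L}$, trivialized along a point of $C$. Let $\cW$ be the tautological bundle of rank $N$ on $G$. For a partition $\mu$ of $\rho$ with at most $N$ parts,
\begin{equation}\label{gysin}
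\int_G s_\mu(\cW^\vee)=g!\,\det\left(\frac{1}{(g-d+r+\mu_i-i+j)!}\right)_{1\leq i,j\leq N}.
\end{equation}
This is the push-forward formula for Grassmann bundles applied to the determinantal description of $G$ in \cite[Chapter VII]{ACGH}. The right side is the number of standard tableaux with row lengths $g-d+r+\mu_i$. It vanishes if the last of these is negative.

\subsection{Orbit closures}
We treat both theorems together. Let $D=D_1+\cdots+D_k$, where $D_j$ has degree $e_j$ and must map to a given point. For Theorem \ref{special}, we take $k=n$ and $D_j=p_j$.

List the given points with their multiplicities, and lift them to vectors $x_i\in V$. Let
$$\Lambda\subset\CC^n=\CC^{e_1}\oplus\cdots\oplus\CC^{e_k}$$
be the image of $V^\vee$ under $\ell\mapsto(\ell(x_1),\ldots,\ell(x_n))$. Let $X\subset\Gr(N,n)$ be the closure of the orbit of $\Lambda$ under $T=(\CC^*)^n$. It is also the closure of the orbit under $\prod_j\GL(e_j)$.

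The stabilizer of $x$ in $\PGL(V)$ is a torus. We call $x$ {\em connected} if the stabilizer is trivial or, equivalently, if $\dim X=n-1$. For connected $x$, define the symmetric function
$$\gamma=\sum_{|\lambda|=n-1}c_\lambda\, s_\lambda\,,\qquad c_\lambda=\int_X\sigma_\lambda\,.$$
If $x$ is not connected, let $\gamma=0$. We view symmetric functions as classes on Grassmannians by $s_\lambda\mapsto\sigma_\lambda$.

Let $Z\subset\mathrm{Hom}(\CC^N,\CC^n)$ be the variety of linear maps whose image is contained in a member of $X$. The group $\GL(N)\times\prod_j\GL(e_j)$ acts on $Z$. It has an open orbit $Z^\circ$, which contains the maps with image $\Lambda$. Let $\mathcal{E}_j$ be the vector bundle on $G$ with fibres $H^0(L|_{D_j})$. By invariance, $Z$ defines a subvariety of the bundle $\mathrm{Hom}(\cW,\bigoplus_j\mathcal{E}_j)$. Restriction to $D$ is a section $\ev$ of this bundle.

\begin{proposition}\label{number}
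Assume the following two properties.
\begin{enumerate}
\item[{\rm (T1)}] The scheme of maps is finite and reduced.
\item[{\rm (T2)}] If $x$ is connected, every series in $\ev^{-1}(Z)$ is base point free and lies in $\ev^{-1}(Z^\circ)$.
\end{enumerate}
Then the number of maps is
$$\int_{\Gr(N,N+m)}\sigma_1^g\cdot\gamma\,.$$
\end{proposition}

\begin{proof}
All the maps are nondegenerate, so the stabilizer of $x$ acts freely on them. If $x$ is not connected, there are no maps by (T1).

Let $x$ be connected. Then
$$Z^\circ\cong\Big(\mathrm{Isom}(\CC^N,V^\vee)\times\prod_j(\CC^{e_j}\setminus 0)\Big)\big/\CC^*\,.$$
Hence the base point free part of $\ev^{-1}(Z^\circ)$ is isomorphic to the scheme of maps. The codimension of $Z$ is $Nn-N^2-n+1=\rho$. By (T1) and (T2), the number of maps is the degree of $\ev^*[Z]$.

The class $\ev^*[Z]$ is a polynomial in the Chern classes of $\cW$ and the $\mathcal{E}_j$. Each $\mathcal{E}_j$ is filtered by algebraically trivial line bundles, so we may set its Chern classes to zero. Let $\mathcal{S}$ and $\mathcal{Q}$ be the tautological bundles on $X$. The total space of $\mathrm{Hom}(\CC^N,\mathcal{S})$ maps birationally onto $Z$. If $u_a$ and $y_b$ are the Chern roots of $\cW^\vee$ and $\mathcal{S}^\vee$, the class is therefore
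$$\int_X c_{\rm top}(\cW^\vee\otimes\mathcal{Q})
=\int_X\frac{(u_1\cdots u_N)^n}{\prod_{a,b}(u_a-y_b)}
=(u_1\cdots u_N)^{n-N}\sum_\lambda c_\lambda\, s_\lambda(u^{-1})$$
by the Cauchy identity. The term of $\lambda$ is $c_\lambda s_\mu(u)$ with $\mu_i=n-N-\lambda_{N+1-i}$. By \eqref{num},
$$g-d+r+\mu_i=m-\lambda_{N+1-i}\,.$$
So \eqref{gysin} counts the standard tableaux on the complement of $\lambda$ in the $N\times m$ rectangle. Their number is $\int_{\Gr(N,N+m)}\sigma_1^g\sigma_\lambda$.
\end{proof}

\section{Word counting}\label{count}

\subsection{Polytopes}
Let
$$\Delta=\Big\{\,\xi\in\mathbb{R}_{\geq0}^n\ \Big|\ \sum_i\xi_i=N\,\Big\}\,,\qquad \xi(F)=\sum_{i\in F}\xi_i\,.$$
The moment polytope of $X$ is the matroid polytope \cite{GGMS},
$$P=\{\,\xi\in\Delta\ |\ \xi(F)\leq\rk F\ \text{for all flats}\ F\,\}\,.$$
For a lattice polytope $Q\subset\Delta$ and the lattice measure on $\Delta$, Brion's formula \cite{Br1} reads
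$$\int_Q e^{\langle t,\xi\rangle}d\xi=\sum_v R_v(t)\,e^{\langle t,v\rangle}\,.$$
The sum is over the vertices, and the $R_v$ are rational functions. Let $\mathsf{h}(t)=\sum_a h_at^a$ be the series of complete symmetric functions, and define
$$\Phi(Q)=\sum_vR_v(t)\prod_{i=1}^n\mathsf{h}(t_i)^{v_i}\,.$$
We will use three properties of $\Phi$.

\vspace{5pt}
\noindent$\bullet$ Exponentials are linearly independent over the rational functions. So $\Phi$ respects every linear relation among indicator functions which holds almost everywhere on $\Delta$.

\vspace{5pt}
\noindent$\bullet$ For $Q=P$ and connected $x$, the $R_v$ are the equivariant multiplicities of $X$ at the fixed points \cite{Br2}. At $v$, the roots $y_b$ restrict to the $t_i$ with $v_i=1$. By localization and the Cauchy identity,
$$\Phi(P)|_{t=0}=\int_X\prod_b\mathsf{h}(y_b)=\gamma\,.$$
If $x$ is not connected, $P$ has measure zero and $\Phi(P)=0=\gamma$.

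\vspace{5pt}
\noindent$\bullet$ Consider $q$ times the standard simplex on $a+1$ coordinates. Its exponential integral is the divided difference of $e^{qt}$ at the corresponding $t_i$. Suppose $Q$ is a Minkowski sum of such simplices which is isomorphic to their product as a lattice polytope. Then $\Phi(Q)|_{t=0}$ is the product of the coefficients $[t^a]\,\mathsf{h}(t)^q$.

\subsection{Evaluation}
\begin{proposition}\label{eval}
For every spanning $x$, the number $\int\sigma_1^g\cdot\gamma$ equals the right side of \eqref{words}. For $x$ as in Theorem \ref{general}, it also equals the right side of \eqref{schubert}.
\end{proposition}

\begin{proof}
We first show that, on $\Delta$,
\begin{equation}\label{indicator}
{\bf 1}_P(\xi)=\sum_{F_1\subsetneq\cdots\subsetneq F_l}(-1)^l\,
{\bf 1}\big\{\xi(F_i)>\rk F_i\ \text{for all}\ i\big\}\,.
\end{equation}
For $\xi\in P$, only the empty chain contributes. For $\xi\notin P$, let $\phi(F)=\xi(F)-\rk F$, and let $F_0$ be a flat at which $\phi$ is maximal. The function $\phi$ is supermodular on the lattice of flats, so $\phi(F\cap F_0)\geq\phi(F)$. The relations $F\supset F\cap F_0\subset F_0$ therefore contract the poset of flats with $\phi>0$. All these flats are proper. The right side of \eqref{indicator} is minus the reduced Euler characteristic of the poset, and so vanishes.

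Fix a chain, and order the indices so that its flats are initial segments. The partial sums $\xi_1+\cdots+\xi_i$ for $i<n$ are lattice coordinates on $\Delta$. For nonnegative integers $a_1,\ldots,a_N$ with sum $n-1$, let $Q_a$ be the closure of the region where exactly $a_q$ partial sums lie in $(q-1,q)$ for each $q$. The $Q_a$ subdivide $\Delta$. Each is a Minkowski sum, and a product, of standard simplices of dimensions $a_1,\ldots,a_N$. For a flat $F$ of the chain, $\xi(F)>\rk F$ holds in the interior of $Q_a$ exactly when
\begin{equation}\label{ineq}
a_1+\cdots+a_{\rk F}<|F|\,.
\end{equation}
So the chain contributes $(-1)^l\sum_a h_{a_1}\cdots h_{a_N}$ to $\gamma$, where $a$ satisfies \eqref{ineq} for all flats of the chain.

Let $\mu$ be the complement of $\lambda$ in the $N\times m$ rectangle, and let $b_q=m-a_q$. Duality of $\GL(N)$-representations gives the equality $K_{\lambda,a}=K_{\mu,b}$ of Kostka numbers. Hence
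$$\int_{\Gr(N,N+m)}\sigma_1^g\,\sigma_{a_1}\cdots\sigma_{a_N}
=\sum_{|\mu|=g,\ \mu_1\leq m}K_{\mu,b}\cdot\big|\mathrm{SYT}(\mu)\big|\,.$$
By the RSK correspondence, this is the number of words in $\Omega$ with $b_q$ letters equal to $q$. Such a word lies in $\Omega_F$ exactly when \eqref{ineq} holds. We obtain \eqref{words}.

Now let $x$ be as in Theorem \ref{general}, and let $I_j$ index the copies of the $j^{th}$ point. Then $P$ is defined by the inequalities $\xi(I_j)\leq1$, so
$${\bf 1}_P=\sum_J(-1)^{|J|}\,{\bf 1}\{\xi(I_j)>1\ \text{for all}\ j\in J\}\,.$$
The region of $J$ is empty if $|J|>r$. Otherwise, we subdivide it. For $j\in J$, let $a_j+1\leq e_j$ be the first position in $I_j$ at which the partial sum over $I_j$ reaches $1$. Then $\xi$ is uniquely the sum of

\vspace{4pt}
\noindent$\bullet$ a point of the standard simplex on the first $a_j+1$ coordinates of $I_j$, for each $j\in J$,

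\vspace{4pt}
\noindent$\bullet$ a point of $N-|J|$ times the standard simplex on the coordinates which remain after the first $a_j$ of each such $I_j$ are deleted.

\vspace{4pt}
\noindent This piece contributes
$$[t^{\,n-1-\sum a_j}]\,\mathsf{h}(t)^{N-|J|}\cdot\prod_{j\in J}h_{a_j}\,.$$
Summation over $0\leq a_j<e_j$ and over $J$ gives \eqref{schubert}.
\end{proof}

\subsection{The case $r=1$}\label{line}
Let $r=1$, so $m=d$ and $n=2d+1-g$. For $0\leq a<n$, the Pieri rule gives a telescoping sum,
$$\int_{\Gr(2,d+2)}\sigma_1^g\,\sigma_a\,\sigma_{n-1-a}=\binom{g}{d-a}-\binom{g}{d+1}\,.$$
In \eqref{schubert}, the terms $\binom{g}{d+1}$ cancel because $\sum_je_j=n$. We are left with
$$\mathsf{B}(n)-\mathsf{B}(0)-\sum_j\big(\mathsf{B}(e_j)-\mathsf{B}(0)\big)\,.$$
Since $\mathsf{B}(n)=2^g-\mathsf{B}(0)$, we recover \eqref{P1}.

\section{Proof of Theorem \ref{general}}\label{secgen}

By Propositions \ref{number} and \ref{eval}, it remains to verify (T1) and (T2).

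\subsection{Ramification conditions}
Fix ramification conditions at general points of a general curve, of total weight $w$. We use two known results about the scheme of $g^r_d$'s which satisfy them.
\begin{enumerate}
\item[(BN1)] The scheme is empty or of pure dimension $\rho-w$, see \cite[Theorem 4.5]{EH}.
\item[(BN2)] If $w=\rho$, the scheme is reduced.
\end{enumerate}
In genus $0$, (BN2) is the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}, which holds for any distinct real points. The reduction to genus $0$ is due to Osserman \cite{Os}, and we recall it. Let $\alpha$ be the product of the Schubert classes of the conditions. By \eqref{gysin} and the Pieri rule, the length of the scheme is $\int_{\Gr(N,d+1)}\sigma_{1^r}^g\,\alpha$. By \cite{MTV}, there are that many distinct series on $\PP^1$ with the given ramification and $g$ further cusps. After attaching elliptic tails at the cusps, they become distinct isolated refined limit series. These all smooth by \cite[Theorem 3.4]{EH}.

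\subsection{Reducedness}
Let $G'\subset G$ be the determinantal scheme of series whose restriction to each $D_j$ has rank at most $1$. Its expected dimension is
$$\rho'=\rho-r\sum_j(e_j-1)=rk-N^2+1\,.$$

\begin{lemma}\label{rankone}
The scheme $G'$ is empty or generically nonsingular of pure dimension $\rho'$. The series with a base point form a subset of smaller dimension.
\end{lemma}

\begin{proof}
For $D_j=e_jq_j$, the rank condition is a ramification condition of weight $r(e_j-1)$. The schemes $G'$ form a proper family as the points move, so (BN1) gives the dimension. The argument applies to all $d$ and $e_j$, without \eqref{num}.

Impose simple ramification at $\rho'$ further general points. The resulting scheme is finite and reduced for $D_j=e_jq_j$ by (BN2), and hence also for general $D_j$. Each added condition is a Cartier divisor numerically equivalent to $\det\cW^\vee$. This bundle is ample, since $\cW$ is the tautological subbundle of a Picard bundle with ample dual \cite[Chapter VII, \S2]{ACGH}. So every component of $G'$ meets the $\rho'$ divisors, and $G'$ is nonsingular at the points of intersection.

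Removing a base point lowers $\rho$ by $N$. A base point outside $D$ moves in one parameter. A base point in $D_j$ lowers $e_j$ by $1$, which lowers the codimension of the rank condition by at most $r$. In both cases, the dimension is less than $\rho'$.
\end{proof}

Consider the base point free series $W\in G'$ together with an isomorphism $V^\vee\cong W$ up to scale. They form a generically nonsingular scheme of pure dimension $rk$, which maps to $(\PP^r)^k$ by evaluation at the $D_j$. The scheme of maps is the general fibre, so it is finite and reduced. We have proven (T1). The same dimension count shows that no series in $\ev^{-1}(Z^\circ)$ has a base point.

\subsection{Exclusion of the boundary}
Let $\{1,\ldots,k\}=J_0\sqcup J_1\sqcup J_2$. Write
$$k_i=|J_i|\,,\qquad n_i=\sum_{j\in J_i}e_j\,,\qquad D'=\sum_{j\in J_2}D_j\,.$$
For $0\leq b\leq\min(N,k_2)$, let $y=n_2-k_2+b(k_2-b)$.

\begin{lemma}\label{collision}
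The series in $G'$ which vanish on $D_j$ for all $j\in J_0$ and have rank $b$ on $D'$ form a locus of codimension at least
\begin{equation}\label{codim1}
Nn_0+r(n_1-k_1)+N(n_2-b)-y
\end{equation}
in $G$.
\end{lemma}

\begin{proof}
Let $Y(D')\subset\Gr(b,H^0(\cO_{D'}))$ consist of the subspaces of rank at most $1$ on each $D_j$ with $j\in J_2$. It is invariant under the units of $\cO_{D'}$. We replace the conditions along $D'$ by a weaker closed condition: $W|_{D'}$ is contained in a member of $Y(D')$. By semicontinuity, it suffices to prove the bound for one position of the points.

Let $D_j=e_jq_j$ for $j\notin J_2$. Let $z$ be a local coordinate at another general point $q$. Choose a general divisor $E$ on the $z$-line with the multiplicities of $D'$, and set $D'=\epsilon E$. We identify $H^0(\cO_{\epsilon E})$ with the polynomials of degree less than $n_2$. Then $Y(\epsilon E)$ is the image of $Y(E)$ under $z\mapsto z/\epsilon$. We claim that every limit $U$ of members of $Y(\epsilon E)$, as $\epsilon\to0$, has ramification weight at least
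$$b(n_2-b)-y$$
at $z=0$. We may assume $b\geq1$.

The members of $Y(E)$ are linear series on $\PP^1$ of degree $n_2-1$. They satisfy conditions of total codimension $(b-1)(n_2-k_2)$, which leaves expected dimension $y$. By (BN1) and semicontinuity, every member has ramification weight at most $y$ at $\infty$.

Index the Pl\"ucker coordinates $\mathsf{p}_I$ by sets of exponents, and let $\|I\|$ be the sum of the elements of $I$. Let $I_0$ be the vanishing sequence of $U$ at $0$, so $\mathsf{p}_{I_0}(U)\neq0$. Write $U$ as the limit of the rescalings of a sequence $U_\epsilon\in Y(E)$. After passing to a subsequence, $U_\epsilon$ converges to some $U_*\in Y(E)$. Rescaling multiplies $\mathsf{p}_I$ by $\epsilon^{-\|I\|}$, so
$$\mathsf{p}_I(U_\epsilon)\big/\mathsf{p}_{I_0}(U_\epsilon)=O\big(\epsilon^{\|I\|-\|I_0\|}\big)\,.$$
Hence the degrees which occur in $U_*$ have sum at most $\|I_0\|$. Equivalently, the weight of $U$ at $0$ and the weight of $U_*$ at $\infty$ add up to at least $b(n_2-b)$. The claim follows.

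Let $W$ be a limit, as $\epsilon\to0$, of series satisfying the closed conditions. Its restriction to $n_2q$ lies in such a subspace $U$. Its weight at $q$ is therefore at least
$$b(n_2-b)-y+(N-b)(n_2-b)=N(n_2-b)-y\,.$$
Its weight at $q_j$ is at least $Ne_j$ for $j\in J_0$ and at least $r(e_j-1)$ for $j\in J_1$. By (BN1), the limits satisfy the bound \eqref{codim1}. The bound then holds for small $\epsilon\neq0$.
\end{proof}

We can now prove (T2). Let $\overline\Lambda\in\Gr(N,k)$ be the general subspace defined by the $k$ distinct points. Every point of its torus orbit closure is a limit under a one-parameter subgroup, up to the torus action. Such a limit has the form
$$\CC^{J_1}\oplus\Lambda_2\,,\qquad\Lambda_2\subset\CC^{J_2}\,,\qquad \dim\Lambda_2=N_2=N-k_1\geq1\,,$$
for a decomposition as above. Here, $\Lambda_2$ is the projection to $\CC^{J_2}$ of the vectors of $\overline\Lambda$ which vanish on $J_1$. It is a general point of $\Gr(N_2,k_2)$. The members of $X$ are the images of these limits under the embeddings $\CC^k\to\CC^n$ given by nonzero vectors in the $\CC^{e_j}$.

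Suppose $W|_D$ is contained in such a member of $X$. Then $W$ lies in the locus of Lemma \ref{collision} for some $b\leq N_2$. The restriction $W|_{D'}$ determines a subspace of $\CC^{J_2}$ of dimension $b$ up to the torus action, and $\Lambda_2$ contains one of its translates. For fixed $W$, this confines $\Lambda_2$ to a locus of codimension at least
\begin{equation}\label{codim2}
b(k_2-N_2)-(k_2-1)\,.
\end{equation}
The sum of \eqref{codim1} and \eqref{codim2} is
$$\rho+n_0+k_1+(N-b)(N_2-b)\,.$$
Since $\Lambda_2$ is general, the sum cannot exceed $\rho=\dim G$. Hence $n_0=k_1=0$ and $b=N$, which means $W\in\ev^{-1}(Z^\circ)$. The proof of Theorem \ref{general} is complete. \qed

\section{Proof of Theorem \ref{special} for $d\geq 3rg$}\label{seclarge}

\subsection{Moving the markings}
Let $C$ be any nonsingular curve of genus $g$. In the following result, $n$ and $m$ need not satisfy \eqref{num}.

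\begin{proposition}\label{moving}
Let $m\geq\max(3g,1)$, and let $v_1,\ldots,v_n$ be nonzero vectors spanning $V$. Let $\mathcal{K}_p$ be the scheme of pairs $(A,[t])$, where $A\in\Pic^{m+g-1}(C)$ and the $t_i\in A^\vee|_{p_i}$ are nonzero and taken up to a common scalar, satisfying
\begin{equation}\label{relation}
\sum_{i=1}^n v_i\otimes t_i=0\ \ \text{in}\ \ V\otimes H^0(C,A)^\vee\,.
\end{equation}
For general $p\in C^n$, the scheme $\mathcal{K}_p$ is empty or nonsingular of dimension
$$g+n-1-Nm\,.$$
\end{proposition}

\begin{proof}
Since $h^0(A)=m$ for all $A$, the left side of \eqref{relation} is a section of a bundle of rank $Nm$ on the nonsingular variety of triples $(p,A,[t])$. We must show that, for general $p$, its differential in the directions of $(A,[t])$ is surjective at every zero.

Suppose not. Then there is an irreducible variety $B$ of zeros which dominates $C^n$ and along which surjectivity fails. Take a general point of $B$. There, $B$ is nonsingular, $B\to C^n$ is a submersion, and all the projections
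$$B\to\Pic^{m+g-1}(C)\times C^I\,,\qquad I\subset\{1,\ldots,n\}\,,$$
have locally constant rank. At this point, choose a nonzero
$$\eta\in V^\vee\otimes H^0(C,A)$$
which annihilates the derivatives in the directions of $(A,[t])$. The section vanishes along $B$, and $B\to C^n$ is a submersion. So $\eta$ annihilates the derivatives in all directions.

Let $\eta_i=\eta(v_i)\in H^0(C,A)$. Differentiation in $t_i$ and in $p_i$ shows that $\eta_i$ vanishes to order at least $2$ at $p_i$. Let $S$ be the set of $i$ for which $\eta_i$ is not identically zero. For $\nu\geq2$, let $S_\nu\subset S$ be the subset where the order is exactly $\nu$. We claim
\begin{equation}\label{support}
|S|\leq 2g\,.
\end{equation}

Choose local coordinates $z_i$ centered at the $p_i$ and local trivializations of $A$. Let $B_\nu\subset B$ be the germ on which $A$ is constant and $z_i=0$ for $i\in S_2\cup\cdots\cup S_{\nu-1}$. It is nonsingular by the choice of the point. Let $U_\nu\subset\CC^{S_\nu}$ be the image of its tangent space under the $dz_i$ with $i\in S_\nu$. Fixing $A$ imposes at most $g$ conditions, so
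\begin{equation}\label{lower}
\sum_\nu\dim U_\nu\geq|S|-g\,.
\end{equation}

Along an arc in $B_\nu$ with parameter $\tau$, we can pair \eqref{relation} with the fixed tensor $\eta$:
$$\sum_{i\in S}t_i(\tau)\,\eta_i\big(z_i(\tau)\big)=0\,.$$
The terms of order less than $\nu$ vanish, because $z_i=0$ there. The terms of order greater than $\nu$ are $O(\tau^{\nu+1})$. The coefficient of $\tau^\nu$ shows
$$\sum_{i\in S_\nu}c_i\,w_i^\nu=0\quad\text{for all}\ w\in U_\nu\,,$$
with nonzero constants $c_i$. By differentiation along $U_\nu$, the map $w\mapsto(c_iw_i^{\nu-1})_i$ sends $U_\nu$ into its annihilator. The map is finite since $\nu\geq2$. Hence
$$\dim U_\nu\leq|S_\nu|/2\,.$$
Together with \eqref{lower}, we obtain \eqref{support}.

Choose a nonzero $\ell$ in the image of $\eta:H^0(C,A)^\vee\to V^\vee$. Then $\ell(v_i)=0$ for $i\notin S$. Applying $\ell$ to \eqref{relation} gives
$$\sum_{i\in S}\ell(v_i)\,t_i=0\ \ \text{in}\ \ H^0(C,A)^\vee\,.$$
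The relation is nontrivial since the $v_i$ span $V$. However, $\deg A-|S|\geq 2g-1$, so the points of $S$ impose independent conditions on $A$. This is a contradiction.
\end{proof}

\subsection{Verification of (T1) and (T2)}
Assume \eqref{num} and $m\geq3g$. For $L$ of degree $d$, let
$$A=\omega_C(D)\otimes L^{-1}\,,\qquad\deg A=m+g-1\,.$$
Residues identify $L|_{p_i}$ with $A^\vee|_{p_i}$. Since $n-d=m+1-g>0$, Serre duality gives an exact sequence
$$0\to H^0(C,L)\to H^0(L|_D)\to H^0(C,A)^\vee\,,$$
which is valid in families. So $\mathcal{K}_p$ parameterizes the bundles $L$ together with a section $s$ of $V\otimes L$, up to scale, for which each $s(p_i)$ is a nonzero multiple of $v_i$.

For $v_i=x_i$, the scheme $\mathcal{K}_p$ is finite and reduced by Proposition \ref{moving}. None of its sections $s$ has a zero. Indeed, removing a zero would give a point of the scheme with $m+1$ in place of $m$, which is empty. So $\mathcal{K}_p$ is the scheme of maps, and (T1) holds.

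Let $x$ be connected, and let $W\in\ev^{-1}(Z)$. Restriction to $D$ is injective, so $W|_D$ is a member of $X$. The toric variety $X$ has finitely many orbits. Each is defined by a list of vectors $v_i$ spanning $V$, some of which may be zero. We take $p$ general for all these lists. Then $W$ gives a point of $\mathcal{K}_p$ for the nonzero vectors of one list.

\vspace{4pt}
\noindent$\bullet$ If some $v_i$ is zero, the dimension in Proposition \ref{moving} is negative.

\vspace{4pt}
\noindent$\bullet$ If no $v_i$ is zero, the dimension is $0$. If the orbit is not open, its stabilizer in $T/\CC^*$ has positive dimension and acts freely on $\mathcal{K}_p$.

\vspace{4pt}
\noindent Hence $W|_D$ lies in the open orbit, and (T2) holds. Propositions \ref{number} and \ref{eval} give \eqref{words}. \qed

\section{Proof of Theorem \ref{special} for $r\leq2$}\label{secplane}

\subsection{The normal sheaf}
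Section \ref{seclarge} covers genus $0$, so let $g\geq1$. We restrict to a dense open set of curves which have no pencil of degree less than $g/2+1$ and no ramified map of degree at most $d$ to a curve of positive genus. In the following result, $n$ and $d$ need not satisfy \eqref{num}.

\begin{lemma}\label{plane}
Let $r\leq2$. Let $x_1,\ldots,x_n\in\PP^r$ be any points, of which $k\geq2$ are distinct. Let $B$ be a component of the moduli space of triples $(C,p,f)$, where $f$ is nondegenerate of degree $d$ and $f(p_i)=x_i$. If $r=2$, assume
$$\dim B\geq3g+n-k_0\,,\qquad k_0=\min(k,3)\,.$$
Then the moduli space is generically nonsingular along $B$, of dimension
\begin{equation}\label{expdim}
3g-3+n+\big(Nd-r(n+g-1)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The tangent and obstruction spaces are $H^0(\cN)$ and $H^1(\cN)$, where
$$\cN=\mathrm{coker}\big(T_C(-D)\to f^*T_{\PP^r}(-D)\big)\,.$$
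The Euler characteristic of $\cN$ is \eqref{expdim}. We must show $H^1(\cN)=0$ at a general point of $B$. For $r=1$, the sheaf $\cN$ is torsion. For $r=2$, let $\cN'$ be the line bundle obtained from $\cN$ by dividing by the torsion, so $H^1(\cN)=H^1(\cN')$. A tangent vector with image zero in $H^0(\cN')$ does not move the curve $f(C)$ to first order. There are two cases.

\vspace{5pt}
\noindent{\bf Case 1.} The normalization of $f(C)$ has positive genus.

\vspace{3pt}
\noindent Then $C$ is unramified over the normalization, so $f(C)$ determines $(C,p,f)$ up to finitely many choices. At a general point, the tangent space of the reduced variety $B$ injects into $H^0(\cN')$. Hence $h^0(\cN')\geq3g>g$, and $\cN'$ is nonspecial.

\vspace{5pt}
\noindent{\bf Case 2.} We have $f=h\circ\pi$, where $\pi:C\to\PP^1$ has degree $\delta$ and $h$ is birational onto its image.

\vspace{3pt}
\noindent The normal sheaf of $h$ modulo torsion is $\cO(c)$, where $c\geq4$ is the sum of the degree and the class of the image. We have $\cN'=\pi^*\cO(c)(-D)$. The image passes through $k_0$ fixed points, so it moves in at most $c+1-k_0$ parameters. For a fixed image, $(C,p,\pi)$ moves in at most $2g-2+2\delta$ parameters. The hypothesis on $\dim B$ gives
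$$n\leq c+2\delta-g-1\,.$$
Since $2\delta\geq g+2$,
$$\deg\cN'=\delta c-n\geq(\delta-1)(c-2)+g-1\geq2g-1\,.$$
Again, $\cN'$ is nonspecial.
\end{proof}

\subsection{Verification of (T1) and (T2)}
Assume \eqref{num}. Since $x$ spans, Lemma \ref{plane} applies to every component which dominates $\mathcal{M}_{g,n}$. These components are generically nonsingular of dimension $3g-3+n$, which proves (T1).

To prove (T2), consider a family of series $W\in\ev^{-1}(Z)$ which dominates $\mathcal{M}_{g,n}$. The rank of $W|_D$ is at least $2$. Indeed, by (BN1) and semicontinuity, rank at most $1$ is a condition of codimension $r(n-1)>\rho$.

Suppose $n_0$ of the markings are base points, and the base divisor has degree $n_0+\beta$. Remove the base divisor and forget these markings. We obtain a nondegenerate map of degree $d-n_0-\beta$ with $n'=n-n_0$ markings. Since $X$ has finitely many orbits, there are two possibilities for the images of the markings, up to $\PGL(V)$.

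\vspace{4pt}
\noindent$\bullet$ The rank of $W|_D$ is $N$. The images form one of finitely many spanning configurations. Let $\varepsilon\geq0$ be the dimension of its stabilizer.

\vspace{4pt}
\noindent$\bullet$ We have $r=2$, and the rank is $2$. Up to the action of $T$, the space $W|_D$ is a hyperplane in one of finitely many spaces of dimension $3$. The images therefore vary in at most $2$ parameters. They span a line, so their stabilizer has dimension at least $3$. Let $\varepsilon=1$.

\vspace{4pt}
\noindent In both cases, some fixed configuration of $n'$ points carries a family of triples of dimension at least $3g-3+n'+\varepsilon$. The hypothesis of Lemma \ref{plane} holds for a component containing the family. By \eqref{expdim},
$$3g-3+n'+\varepsilon\ \leq\ 3g-3+n'-n_0-N\beta\,.$$
Hence $\varepsilon=n_0=\beta=0$. The series $W$ is base point free, and $W|_D$ is a member of $X$ whose orbit has dimension $n-1$. So $W\in\ev^{-1}(Z^\circ)$, and (T2) holds. Propositions \ref{number} and \ref{eval} complete the proof of Theorem \ref{special}. \qed

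\end{document}
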